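\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\cd}{\stackrel{d}{\rightarrow}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Pn}{\mathbb{P}_n}
\newcommand{\Hn}{\mathbb{H}_n}
\newcommand{\Bn}{\mathbb{B}_n}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\tpi}{\tilde\pi}
\newcommand{\bpi}{\bar\pi}

\title{Necessary and sufficient conditions for functional central limit theorems
in empirical Bayes computation and Bayesian sensitivity analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the two-stage estimates of Buta and Doss (2011), which use Markov
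chains run under a few priors to estimate Bayes factors and posterior
expectations under every prior in a family $\{\nu_h,h\in\cH\}$. We determine when
the entire estimated surface obeys a central limit theorem. For reversible
geometrically ergodic chains this happens if and only if it happens under
independent sampling, that is, if and only if the importance weights form a
Donsker class. No smoothness, entropy or $2+\varepsilon$ moment condition is
needed. The condition is sufficient for every chain with a spectral gap and,
after a change of measure, for polynomially ergodic chains. Examples show that
both implications fail under geometric ergodicity alone. The results rest on a
two-sided comparison between the empirical processes of a Markov chain and of an
independent sample, valid for arbitrary classes of functions. As an illustration
we find exactly the sets of hyperparameters over which the central limit theorem
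holds in Bayesian variable selection.
\end{abstract}

\section{Introduction}\label{sec:intro}

In a Bayesian analysis with likelihood $p_\theta(y)$, the prior is usually taken
from a family $\{\nu_h,h\in\cH\}$. An empirical Bayes choice of $h$ requires the
marginal likelihood $m_h=\int p_\theta(y)\nu_h(\theta)\,d\theta$ as a function of
$h$, and a sensitivity analysis requires expectations under the posterior
$\nu_{h,y}$ as functions of $h$. Buta and Doss (2011) estimate both from Markov
chains run at finitely many skeleton points $h_1,\dots,h_k$. Their main theorem
says that, for one fixed $h$, the estimate of the Bayes factor
$B(h,h_1)=m_h/m_{h_1}$ is asymptotically normal if the chains are geometrically
ergodic and the importance weights have a moment of order $2+\varepsilon$. The
estimate, however, is plotted and maximized as a surface. This raises two
questions.
\begin{itemize}
\item[(A)] For which families of priors does the whole surface obey a central
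limit theorem (CLT)?
\item[(B)] Is any family lost by using Markov chains in place of independent
samples?
\end{itemize}

An example to keep in mind is variable selection in linear regression, with $M$
observations and $K$ predictors. For a subset $\gamma$ of the predictors, with
design matrix $X_\gamma$, the model is
\begin{equation}\label{model}
\begin{gathered}
y\sim\mathcal N_M(1_M\beta_0+X_\gamma\beta_\gamma,\sigma^2I),\qquad
\beta_\gamma\sim\mathcal N\bigl(0,g\sigma^2(X_\gamma'X_\gamma)^{-1}\bigr),\\
p(\sigma^2,\beta_0)\propto1/\sigma^2,\qquad
p(\gamma)=w^{|\gamma|}(1-w)^{K-|\gamma|}.
\end{gathered}
\end{equation}
Here $h=(w,g)$ ranges over a noncompact set, and the prior degenerates as
$g\to0$. Question (A) asks how closely $\cH$ may approach this boundary.

We answer both questions for reversible geometrically ergodic chains: the surface
obeys a CLT exactly when the importance weights form a Donsker class, and so no
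family is lost. Section~\ref{sec:est} states the results for Bayes factors and
posterior expectations. Section~\ref{sec:comp} states the comparison theorem
behind them and gives counterexamples for nonreversible chains.
Section~\ref{sec:ill} treats model (\ref{model}). Proofs are in the Appendix.

For independent samples, the estimates go back to work on biased sampling, and
functional limit theorems were given by Gill, Vardi and Wellner (1988). For Markov
chains and fixed $h$, the results of Geyer (1994), Doss (2010) and Buta and Doss
(2011) were extended by Roy, Tan and Flegal (2018) to chains that are polynomially
ergodic of order greater than $1+2/\varepsilon$. The work closest to ours is Doss
and Park (2018), which proves functional CLTs for a single regenerative chain.
There $\cH$ is a convex compact Euclidean set, the weights are differentiable in
$h$, and their gradients satisfy moment conditions. Doss and Linero (2024) study a
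different estimator, and Papaspiliopoulos, Stumpf-F\'etizon and Weare (2026) prove
uniform consistency of a related multi-sample estimator.

General uniform CLTs for Markov chains and mixing sequences typically impose
entropy conditions, or conditions on sums over regeneration blocks; see Levental
(1988), Doukhan, Massart and Rio (1995), Chen (1999) and, for the associated
maximal inequalities, Bertail and Portier (2019). We also use regeneration. The
new step is to compare a whole block, in both directions, with a single draw from
the invariant distribution.

\section{Estimation of Bayes factor and posterior expectation surfaces}\label{sec:est}

Let $\Theta$ have a countably generated $\sigma$-field. The priors may be
improper, but $0<m_h<\infty$. The skeleton points need not lie in $\cH$. We assume
that every $\nu_h$ vanishes wherever all the $\nu_{h_s}$ do, and we remove such
points from $\Theta$. Fix weights $a_l>0$ with sum $1$, and put
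\[
\pi_l=\nu_{h_l,y},\qquad \bpi=\sum_{l=1}^ka_l\pi_l,\qquad
d_l=\frac{m_{h_l}}{m_{h_1}},\qquad
Y_h=\frac{\nu_h}{\sum_sa_s\nu_{h_s}/d_s}.
\]
Writing $\lambda f$ or $\lambda(f)$ for $\int f\,d\lambda$, we have
$B(h,h_1)=\bpi Y_h$.

Stage 1 of the sampling produces an estimate $\hat d$ of $d=(d_2,\dots,d_k)'$ from
$N$ observations, and $\hat d_1=1$. Stage 2 consists of $k$ independent chains
$\theta_i^{(l)}$, $i\le n_l=\lceil a_ln\rceil$, with invariant distributions
$\pi_l$ and arbitrary initial distributions. Let
\[
\Pn=\sum_{l=1}^k\frac{a_l}{n_l}\sum_{i=1}^{n_l}\delta_{\theta_i^{(l)}},\qquad
\hat Y_h=\frac{\nu_h}{\sum_sa_s\nu_{h_s}/\hat d_s},\qquad
\hat B(h,h_1,\hat d)=\Pn\hat Y_h .
\]
When the $a_ln$ are integers this is the estimate of Buta and Doss. The following
assumptions are in force throughout.
\begin{itemize}
\item[(S1)] The stages are independent,
$\sqrt N(\hat d-d)\cd D\sim\mathcal N(0,\Sigma)$, and $n/N\to q\in[0,\infty)$.
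\item[(S2)] $\sup_hm_h<\infty$, and $\sup_h\nu_h(\theta)<\infty$ for each $\theta$.
\item[(S3)] There is a countable $\cH_0\subset\cH$ such that for each $h\in\cH$
some sequence $h^{(i)}\in\cH_0$ has $\nu_{h^{(i)}}\to\nu_h$ pointwise and
$m_{h^{(i)}}\to m_h$.
\end{itemize}
Assumption (S1) is that of Buta and Doss. Assumption (S2) makes the surface and
its estimate bounded functions, and (S3) takes care of measurability. Weak
convergence, written $\Rightarrow$, is in the space $\ell^\infty(\cH)$ of bounded
functions with the supremum norm. A class of functions is $\lambda$-\emph{Donsker}
if the empirical process of an i.i.d.\ sample from $\lambda$, indexed by the
class, converges weakly to a tight limit. We refer to van der Vaart and Wellner
(1996), cited as VW.

All chains are Harris ergodic: the kernel $P$ and invariant distribution $\pi$
satisfy $\|P^t(x,\cdot)-\pi\|_{\rm TV}\to0$ for every $x$. We use three further
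conditions.
\begin{itemize}
\item[(R)] $P$ is reversible and geometrically ergodic; or else
$P(x,\cdot)\ge\delta\pi$ for some $\delta>0$ and all $x$.
\item[(G)] Some power of $P$ has norm less than $1$ on
$\{f\in L^2(\pi):\pi f=0\}$.
\item[(M)] $\int\|P^t(x,\cdot)-\pi\|_{\rm TV}\,\pi(dx)=O(t^{-\kappa})$ for some
$\kappa>1$.
\end{itemize}
Condition (R) implies the spectral gap condition (G) [Roberts and Rosenthal
(1997), Roberts and Tweedie (2001)]. Geometric ergodicity implies (M) for every
$\kappa$ [Nummelin and Tuominen (1982)].

To a chain satisfying (G) or (M) we attach a probability $\tpi$. Under (G), and
in particular under (R), we take $\tpi=\pi$. Otherwise we choose any
$r\in[1,\kappa)$ and take $\tpi=W\pi/\pi(W)$, where $W(x)$ is the moment of the
time to regeneration from $x$ specified in Lemma~\ref{lem:visits}. This function
does not depend on $\cH$, and it satisfies $W\ge1$ and $W\in L^r(\pi)$.

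\subsection{Bayes factors}

For a stationary chain $(X_t)$ satisfying (G) or (M), and bounded $f$ and $g$, let
\[
\Gamma(f,g)=\sum_{t\in\mathbb Z}\operatorname{Cov}(f(X_0),g(X_t)).
\]
We will see that $\Gamma$ extends continuously to $L^2(\tpi)$; under (G) the
extension is given by the same series. Let $\tpi_l$ and $\Gamma_l$ refer to the
$l$th stage 2 chain, and let $\G$ be the centered Gaussian process with covariance
$\sum_la_l\Gamma_l$, independent of $D$. Vectors of length $k-1$ are indexed by
$j=2,\dots,k$. Put
\[
\varphi_j=\frac{a_j\nu_{h_j}/d_j}{\sum_sa_s\nu_{h_s}/d_s},\qquad
c_j(h)=\frac{\bpi(\varphi_jY_h)}{d_j}.
\]

\begin{theorem}\label{thm:bf}
{\rm(i)} Suppose that for each $l$,
\begin{itemize}
\item[\rm(C1)] the $l$th stage $2$ chain satisfies {\rm(G)} or {\rm(M)};
\item[\rm(C2)] the class $\{Y_h:h\in\cH\}$ is $\tpi_l$-Donsker.
\end{itemize}
Then, with a tight limit in $\ell^\infty(\cH)$,
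\begin{equation}\label{fclt}
\sqrt n\bigl(\hat B(h,h_1,\hat d)-B(h,h_1)\bigr)\Rightarrow
\G(Y_h)+\sqrt q\,c(h)'D .
\end{equation}
{\rm(ii)} If every stage $2$ chain satisfies {\rm(R)}, the following are
equivalent:
\begin{itemize}
\item[\rm(a)] {\rm(\ref{fclt})} holds;
\item[\rm(b)] the left-hand side of {\rm(\ref{fclt})} is asymptotically tight;
\item[\rm(c)] $\{Y_h:h\in\cH\}$ is $\pi_l$-Donsker for each $l$;
\item[\rm(d)] the left-hand side of {\rm(\ref{fclt})} has a tight weak limit when
the stage $2$ chains are replaced by i.i.d.\ samples.
\end{itemize}
\end{theorem}

Part (i) contains the known pointwise results. If (M) holds with
$\kappa>1+2/\varepsilon$, take $r=1+2/\varepsilon$. H\"older's inequality gives
$L^{2+\varepsilon}(\pi_l)\subset L^2(\tpi_l)$, and a single square integrable
function is a Donsker class. This yields Theorem~1 of Buta and Doss and, for the
present weights, its extension by Roy, Tan and Flegal. For the same reason (C2)
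then holds when $\cH$ is a bounded Euclidean set, $Y_h$ is Lipschitz in $h$, and
$Y_h$ and the Lipschitz constant lie in $L^{2+\varepsilon}(\bpi)$ [VW, Theorems
2.5.6 and 2.7.11]. This is the situation in which Doss and Park (2018, Remark~5)
verify their moment conditions. In general, however, $\cH$ may be infinite
dimensional, $\nu_h$ may be discontinuous in $h$, and $\sup_hY_h$ need not be
square integrable. By part (ii), under (R) no weaker hypothesis is possible.

\subsection{Bayes factors with control variates}

Let $Z^{(1)}=1$ and $Z^{(j)}=Y_{h_j}/d_j-Y_{h_1}$ for $j\ge2$, and let $Z$ be the
vector of these bounded functions. Define $\hat Z$ in the same way with $\hat d$
in place of $d$. The regression estimate is
\[
\hat B_{\rm reg}(h)=\Pn\hat Y_h-\sum_{j=2}^k\hat\beta_j(h)\,\Pn\hat Z^{(j)},
\qquad \hat\beta(h)=[\Pn(\hat Z\hat Z')]^{-1}\Pn(\hat Z\hat Y_h).
\]
Put $\mathbf R=\bpi(ZZ')$ and $\beta(h)=\mathbf R^{-1}\bpi(ZY_h)$. With $e_j$ the
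coordinate vector indexed by $j$, let
\[
U_h=Y_h-\sum_{j=2}^k\beta_j(h)Z^{(j)},\qquad
w(h)=c(h)-\sum_{j=2}^k\beta_j(h)\Bigl(\frac{c(h_j)-e_j}{d_j}-c(h_1)\Bigr).
\]

\begin{theorem}\label{thm:cv}
Let $\mathbf R$ be nonsingular. Under {\rm(C1)} and {\rm(C2)},
\[
\sqrt n\bigl(\hat B_{\rm reg}(h)-B(h,h_1)\bigr)\Rightarrow
\G(U_h)+\sqrt q\,w(h)'D .
\]
Conversely, if every stage $2$ chain satisfies {\rm(R)} and the left-hand side is
asymptotically tight, then {\rm(C2)} holds.
\end{theorem}

Thus, under (R), control variates change the limiting variance but do not enlarge
the collection of families for which a functional CLT holds.

\subsection{Posterior expectations}

For a measurable function $f$, let
\[
I^{[f]}(h)=\nu_{h,y}(f),\qquad
\hat I^{[f]}(h,\hat d)=\frac{\Pn(f\hat Y_h)}{\Pn\hat Y_h},\qquad
\bar Y_h=\frac{Y_h}{B(h,h_1)},
\]
and let $v_j(h)=\bpi\bigl(\varphi_j[f-I^{[f]}(h)]\bar Y_h\bigr)/d_j$.

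\begin{theorem}\label{thm:pe}
Assume {\rm(C1)}, that $\{\bar Y_h\}$ is $\tpi_l$-Donsker for each $l$, and that
$\sup_h(1+|f|)\bar Y_h$ is finite and $\bpi$-integrable. If $\{f\bar Y_h\}$ is
$\tpi_l$-Donsker for each $l$, then
\[
\sqrt n\bigl(\hat I^{[f]}(h,\hat d)-I^{[f]}(h)\bigr)\Rightarrow
\G\bigl([f-I^{[f]}(h)]\bar Y_h\bigr)+\sqrt q\,v(h)'D .
\]
Conversely, if every stage $2$ chain satisfies {\rm(R)} and the left-hand side is
asymptotically tight, then $\{f\bar Y_h\}$ is $\pi_l$-Donsker for each $l$.
\end{theorem}

The integrability assumption follows from the two Donsker conditions whenever
$\sup_h\nu_{h,y}(|f|)<\infty$; see Lemma~\ref{lem:basic}(d).

\section{Comparison of Markov chain sampling with independent sampling}\label{sec:comp}

Let $\cF$ be a countable class of functions. Write
$\G_n^Pf=n^{-1/2}\sum_{t<n}(f(X_t)-\pi f)$ for the empirical process of the
stationary chain with kernel $P$, and $\G_n^\lambda$ for that of an i.i.d.\ sample
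from $\lambda$. With $\|\cdot\|_\cF$ the supremum norm, put
\[
\Delta_P(\cF)=\limsup_nE\|\G_n^P\|_\cF,\qquad
\Delta_\lambda(\cF)=\limsup_nE\|\G_n^\lambda\|_\cF .
\]
In statements about weak convergence or tightness it is understood that
$\sup_{f\in\cF}|f-\pi f|$ is finite.

\begin{theorem}\label{thm:comp}
{\rm(i)} If $P$ satisfies {\rm(G)} or {\rm(M)}, there is a constant $C$ such that
\[
\Delta_P(\cF)\le C\Delta_{\tpi}(\cF)
\]
for every countable $\cF\subset L^1(\tpi)$. If $\cF$ is $\tpi$-Donsker, then
$\G_n^P$ converges weakly to a tight Gaussian process with covariance $\Gamma$.

{\rm(ii)} If $P$ satisfies {\rm(R)}, there are constants $C$ and $\varepsilon_0>0$
such that, for every countable $\cF\subset L^1(\pi)$ and every $t>0$,
\begin{equation}\label{lower}
\limsup_n\Pr(\|\G_n^P\|_\cF>t)\le\varepsilon_0
\quad\text{implies}\quad\Delta_\pi(\cF)\le Ct .
\end{equation}
Consequently $\Delta_P(\cF)$ and $\Delta_\pi(\cF)$ agree up to factors that do not
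depend on $\cF$, and $\G_n^P$ is asymptotically tight if and only if $\cF$ is
$\pi$-Donsker.
\end{theorem}

If $P\ge\delta\pi$, the $i$th point of a regeneration tour has law at most
$(1-\delta)^{i-1}\pi$, and part (i) follows from the thinning argument used for
the multiplier CLT [VW, Section 2.9]. In general no such bound holds in time
order, since a late point of a tour may lie in a very rare set. We show that a
sufficient bound holds after the tour is rearranged according to a suitable
ranking of the state space. For part (ii) we use reversibility to cut and rejoin
tours so that a single transition is isolated. For one real function, a
counterpart of this step is due to Brown, Rosenthal and Zhou (2026). They show,
using the Poisson equation, that tightness for a reversible chain forces
$f(X_0)+f(X_1)\in L^2$.

The hypotheses cannot simply be dropped. For a reversible chain, the CLT for all
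single functions in $L^2(\pi)$ already forces a spectral gap [Cuny and Lin
(2026)]. The next two examples show that under geometric ergodicity alone, the
hypothesis of Buta and Doss, both implications between (a) and (c) in
Theorem~\ref{thm:bf} are false, even for uniformly bounded weights. In both, $k=1$,
the likelihood is constant, $\nu_{h_1}=\pi$, and $\nu_h=(1+f_h)\pi$ with
$\pi f_h=0$. Hence $Y_h=1+f_h$ and $B(h,h_1)=1$. The first is in the spirit of
H\"aggstr\"om (2005).

\begin{example}
For $j\in\{2,4,8,\dots\}$ let $M_j=2^{2^j}$. From the state $0$ the chain enters
branch $j$ with probability $2^{-j}$, and otherwise stays at $0$. On entering
branch $j$ it draws $u$ uniformly from $\{-1,1\}^{M_j}$, visits
$(j,1,u),\dots,(j,j,u)$ in turn, and returns to $0$. The return time has an
exponential moment, so the chain is geometrically ergodic. For $h=(j,e)$ with
$e\le M_j$, let $f_h=j^{-3/4}u_e$ on branch $j$ and $f_h=0$ elsewhere.

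Branch $j$ has $\pi$-measure at most $j2^{-j}$. The maximal inequality for sums of
random signs therefore gives, for every $n$,
\[
E\max_e|\G_n^\pi f_{(j,e)}|\le j^{-3/4}\bigl(2j2^{-j}\log(2M_j)\bigr)^{1/2}
\le Cj^{-1/4}.
\]
This is summable over our $j$, so the class is $\pi$-Donsker. For the chain, an
excursion into branch $j$ contributes $j^{1/4}u_e$. The limits of
$\G_n^Pf_{(j,e)}$, $e\le M_j$, are thus independent normal variables with variance
$\pi(\{0\})j^{1/2}2^{-j}$, and their maximum is of order $j^{1/4}$. Since $j$ is
arbitrary, $\sqrt n\sup_h|\hat B-B|\to\infty$ in probability.
\end{example}

\begin{example}
Let $X_t=(u^{(t)},u^{(t+1)})$, where the $u^{(t)}$ are independent and uniform on
$\{-1,1\}^{\mathbb N}$, and let $f_h(u,u')=(u_h-u_h')/4$, $h\in\mathbb N$. Then
$P^2(x,\cdot)=\pi$. The sums telescope, so (\ref{fclt}) holds with limit $0$. But
the class is not totally bounded in $L^2(\pi)$, and so is not Donsker.
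\end{example}

\section{Illustration on Bayesian variable selection}\label{sec:ill}

Consider model (\ref{model}) with centered, linearly independent predictors. Let
$R^2<1$ be the coefficient of determination of the full model, and let $g^*$ be
the largest value of $g$ in the skeleton. We remove the null set on which
$\gamma\ne\emptyset$ and $\beta_\gamma=0$. Any samplers satisfying (R) may be
used. One example is a Gibbs sweep over $\gamma$ [Smith and Kohn (1996)] followed
by an exact draw of the other parameters. All its transition probabilities between
models are positive, so $P\ge\delta\pi$.

For an arbitrary set $\cH\subset(0,1)\times(0,\infty)$ and $i\ge1$, put
\[
\rho_i=\sup\{wg^{-1/4}:(w,g)\in\cH,\ 2^{-i}<g\le2^{-i+1}\},\qquad\sup\emptyset=0 .
\]

\begin{proposition}\label{prop}
Suppose that $g^*(1-R^2)>1$ and that the stage $2$ chains satisfy {\rm(R)}. Then
{\rm(\ref{fclt})} holds if and only if
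\begin{equation}\label{series}
\sum_{i\ge1}\exp(-\varepsilon/\rho_i^2)<\infty\qquad\text{for every }\varepsilon>0 .
\end{equation}
\end{proposition}

The criterion is of the Chibisov--O'Reilly type familiar from weighted empirical
processes. The two skeletons of Buta and Doss have $g^*\ge100$, so for them the
first hypothesis holds whenever $R^2<0.99$. The CLT then holds over the whole
noncompact strip $(0,1)\times[g_0,\infty)$ for each $g_0>0$, and fails over
$(0,1)\times(0,\infty)$. Over
\[
\cH_\alpha=\bigl\{(w,g):w\le g^{1/4}\,[\log\log(e^e+1/g)]^{-\alpha}\bigr\}
\]
it holds if and only if $\alpha>1/2$. On a model with one predictor, with $z$ the
standardized coefficient, $\sup_{\cH_\alpha}Y_h$ is at least of order
$|z|^{-1/2}(\log\log|z|^{-1})^{-\alpha}$ near $z=0$. So this envelope is never
square integrable, and theorems that require it to be do not apply.

\section{Discussion}

Under (R), whether the estimated surface obeys a CLT depends only on the model and
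the skeleton, and not on the sampler. The question can therefore be settled with
the i.i.d.\ theory, including its permanence properties. For instance, if
(\ref{fclt}) holds for a family of priors, then it holds for the family of all
their finite mixtures [VW, Theorem 2.10.3].

Independence of the two stages is used only to identify the limit. The expansion
(\ref{expansion}) below and the equivalence of (b) and (c) hold for any $\hat d$
with $\sqrt n(\hat d-d)=O_p(1)$, including one computed from the stage 2 chains.

For chains outside (R) we have given only a sufficient condition. The examples
show that the Donsker property cannot be the exact condition in general. We do not
know whether it is necessary for every nonreversible chain whose one-step kernel
has norm less than $1$ on centered functions.

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

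We prove three lemmas, then Theorem~\ref{thm:comp}, and then the results that
depend on it. The letter $C$ denotes constants that may depend on the chains but
not on the class of functions.

We regard a countable class as one function $f$ with values in $\R^{\mathcal I}$,
$\mathcal I$ countable. The supremum norm $\|\cdot\|$ may be infinite, and
expectations are taken coordinatewise. For a random element $\xi$ of
$\R^{\mathcal I}$, with independent copies $\xi_i$ and independent random signs
$\epsilon_i$, let
\[
\Lambda_n(\xi)=n^{-1/2}E\Bigl\|\sum_{i\le n}\epsilon_i\xi_i\Bigr\|,\qquad
\Lambda(\xi)=\limsup_n\Lambda_n(\xi).
\]
These functionals are homogeneous and subadditive. Write $\Lambda_\lambda(f)$ for
$\Lambda(f(X))$ with $X\sim\lambda$. By symmetrization [VW, Lemma 2.3.6],
$\Lambda_\lambda(f-\lambda f)$ and $\Delta_\lambda(\cF)$ agree within a factor
of~$2$.

\begin{lemma}\label{lem:basic}
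{\rm(a)} $\Lambda_n$ is not increased by taking a conditional expectation, or by
multiplying by a real random variable bounded by $1$.

{\rm(b)} If $\Pr(\eta\in A)\le c\Pr(\xi\in A)$ whenever $0\notin A$, then
$\Lambda(\eta)\le\max(c,\sqrt c)\,\Lambda(\xi)$. The same holds for
$\sup_n\Lambda_n$.

{\rm(c)} If $\xi$ is symmetric and $\Pr(\|\sum_{i\le n}\xi_i\|>t\sqrt n)\le1/24$
for all large $n$, then $\Lambda(\xi)\le18t$.

{\rm(d)} If $\Lambda(\xi)<\infty$, then $\Pr(\|\xi\|>u)=O(u^{-2})$ and
$\sup_n\Lambda_n(\xi)<\infty$.
\end{lemma}

\begin{proof}
Part (a) is Jensen's inequality and the contraction principle.

For (b) with $c\le1$, the law of $\eta$ is that of $bb'\xi$, where $b\in\{0,1\}$
and $b'$ is Bernoulli$(c)$, independent of $(b,\xi)$. Hence
$\sqrt n\Lambda_n(\eta)\le E[\sqrt J\Lambda_J(\xi)]$ with $J$ binomial$(n,c)$,
which together with (d) gives both claims. If $c>1$, let $b'$ be an independent
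Bernoulli$(1/c)$ variable. Then $\Lambda_n(\eta)\le c\Lambda_n(b'\eta)$ by Jensen's
inequality, and the case $c=1$ applies to $b'\eta$.

In (c), L\'evy's inequality gives $\Pr(\max_{i\le n}\|\xi_i\|>t\sqrt n)\le1/12$,
so $n\Pr(\|\xi\|>t\sqrt n)\le1/2$ for large $n$. Thus $\Pr(\|\xi\|>u)\le t^2/u^2$
for large $u$, and $E\max_{i\le n}\|\xi_i\|\le2t\sqrt n$ for large $n$. The
Hoffmann-J\o rgensen inequality [Ledoux and Talagrand (1991), Proposition 6.8]
bounds $E\|\sum_{i\le n}\xi_i\|$ by $6E\max_{i\le n}\|\xi_i\|+6t\sqrt n$.

For (d), apply Markov's inequality and the tail bound just obtained to
$\epsilon\xi$. In particular $E\|\xi\|<\infty$, so each $\Lambda_n(\xi)$ is finite.
\end{proof}

The next lemma is the rearrangement step.

\begin{lemma}\label{lem:rank}
Let $(x_1,\dots,x_\tau)$ be a random finite sequence in a space with a probability
$\lambda$, and let $N(A)$ be the number of its terms in $A$. Suppose that, for some
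$p>1$ and $C_0<\infty$,
\[
EN(A)^{1+p}\le C_0\lambda(A)\qquad\text{for all measurable }A .
\]
Then $\Lambda(\sum_{t\le\tau}f(x_t))\le C\Lambda_\lambda(f)$ for every $f$, where
$C$ depends only on $C_0$ and $p$.
\end{lemma}

\begin{proof}
Let $A_0$ be the whole space. Given $A_j$, the measure
$A\mapsto E[N(A\cap A_j)N(A_j)^p]$ is absolutely continuous with respect to
$\lambda$ and has mass at most $C_0\lambda(A_j)$. Let $g_j$ be its density, and put
$A_{j+1}=A_j\cap\{g_j>2C_0\}$. Then $\lambda(A_{j+1})\le\lambda(A_j)/2$. Hence,
almost surely, every term lies in one of the sets $B_j=A_j\setminus A_{j+1}$.

Rearrange the terms as $x_{(1)},\dots,x_{(\tau)}$ in decreasing order of the index
$j$, breaking ties by time. If a term of rank at least $u$ lies in $B_j$, then
$N(A_j)\ge u$. Therefore
\begin{equation}\label{rank}
\sum_{t\ge u}\Pr(t\le\tau,\ x_{(t)}\in A)
\le u^{-p}\sum_jE[N(A\cap B_j)N(A_j)^p]\le2C_0u^{-p}\lambda(A).
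\end{equation}
Let $I_i$ be independent of the sequence and uniform on $\{2^i,\dots,2^{i+1}-1\}$.
Put $\eta_i=f(x_{(I_i)})$ if $I_i\le\tau$, and $\eta_i=0$ otherwise. The sum of $f$
over the ranks in this range is $2^i$ times the conditional expectation of
$\eta_i$ given the sequence. So
\[
\Lambda_n\Bigl(\sum_{t\le\tau}f(x_t)\Bigr)\le\sum_{i\ge0}2^i\Lambda_n(\eta_i).
\]
By (\ref{rank}), Lemma~\ref{lem:basic}(b) applies to $\eta_i$ with
$c=2C_02^{-i(1+p)}$. Thus $2^i\Lambda(\eta_i)\le C2^{-i(p-1)/2}\Lambda_\lambda(f)$,
which is summable. When $\Lambda_\lambda(f)<\infty$, the corresponding bound for
$\sup_n\Lambda_n$ justifies taking the upper limit term by term.
\end{proof}

\paragraph{Tours.}
By the small set theorem [Meyn and Tweedie (1993), Theorem 5.2.1], there are $m_0$,
$\delta_0>0$ and a set $S$ with $\pi(S)>0$ such that
$P^{m_0}(x,A)\ge\delta_0\pi(A\cap S)$ for $x\in S$. Since
$\int_SP^j(x,S)\,\pi(dx)\to\pi(S)^2$, a bound of the same form holds for
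$P^{2m_0+j}$ for all large $j$. So for every large $m$ there is $\delta>0$ with
\[
P^m(x,\cdot)\ge2s(x)\mu,\qquad s=\delta1_S,\qquad\mu=\pi(\cdot\mid S).
\]
Fix such an $m$; under (G), take it so large that $P^m$ has norm less than $1$ on
centered functions. Put
\[
Q(x,\cdot)=P^m(x,\cdot)-s(x)\mu,\qquad G=\sum_{t\ge0}Q^t,\qquad
\Pi(dx,dy)=\pi(dx)P^m(x,dy).
\]
Note that $Q\ge P^m/2$. Let $\K_x$ be the law of the path $(x_1,\dots,x_\tau)$
which starts at $x_1=x$, moves according to $Q$, and stops at a point $z$ with
probability $s(z)$. A \emph{tour} is a path with law $\K_\mu$. By the splitting
construction [Nummelin (1984)], the stationary $P^m$-chain is a path with law
$\K_\pi$ followed by i.i.d.\ tours.

This chain visits $S$ infinitely often, so $u_t:=\pi Q^t1=\K_\pi(\tau>t)\to0$.
Iterating $\pi=\pi Q+\pi(s)\mu$ gives
\begin{equation}\label{kac}
\mu G=\pi/\pi(s).
\end{equation}
In particular a tour has mean length $1/\pi(s)$, and its last point has law $\mu$.
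For $A\subset\Theta$ let $N(A)$ be the number of points of a tour in $A$. For
$A\subset\Theta^2$ let $N_2(A)$ be the number of its edges $(x_t,x_{t+1})$,
$t<\tau$, in $A$.

\begin{lemma}\label{lem:visits}
Under {\rm(G)}, $EN_2(A)^3\le C\Pi(A)$ and $EN(A)^3\le C\pi(A)$.
Under {\rm(M)}, choose $p>1$ with $pr<\kappa$ and put $W(x)=\int\tau^p\,d\K_x$.
Then $W\in L^r(\pi)$ and $EN(A)^{1+p}\le C\pi(W1_A)$.
\end{lemma}

\begin{proof}
Assume (G). We first show that $G$ is bounded on $L^2(\pi)$. Let $f\ge0$ be in
$L^2(\pi)$ and let $b=\pi(f)/\pi(s)$. The equation $v-P^mv=f-bs$ has a solution
with $\mu(v)=b$ and $\|v\|_2\le C\|f\|_2$. Then $v-Qv=f$. Since
$\|Q^tv\|_1\le u_t^{1/2}\|v\|_2\to0$, we get $Gf=v$.

Let $Q_A(x,dy)=1_A(x,y)Q(x,dy)$, which is a contraction on $L^2(\pi)$. The
functions $a=Q_A1$ and $a^*=d(\pi Q_A)/d\pi$ take values in $[0,1]$ and have
integrals at most $\Pi(A)$. By (\ref{kac}), $EN_2(A)\le C\Pi(A)$, and for $i=2,3$,
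\[
E\binom{N_2(A)}{i}=\frac{\langle a^*,G(Q_AG)^{i-2}a\rangle_\pi}{\pi(s)}
\le C\|a^*\|_2\|a\|_2\le C\Pi(A).
\]
This proves the first bound. The second follows from
$N(A)\le N_2(A\times\Theta)+1_A(x_\tau)$.

Assume (M). Since $Q^t\le P^{mt}$ and $\pi Q^t\le\pi$,
\[
u_{3t}\le\pi Q^tP^{mt}Q^t1\le u_t^2+Ct^{-\kappa}.
\]
Choose $t_0$ with $u_{t_0}\le3^{-\kappa}/2$. The numbers
$v_i=3^{i\kappa}u_{3^it_0}$ satisfy $v_{i+1}\le v_i/2+C$, so $u_t=O(t^{-\kappa})$.
Hence $\pi(W^r)\le\int\tau^{pr}\,d\K_\pi<\infty$. Finally,
\[
N(A)^{1+p}\le(1+p)\sum_{t\le\tau}1_A(x_t)(\tau-t+1)^p,
\]
and the right-hand side has mean $(1+p)\mu G(W1_A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}(i)]
Since $\pi\le C\tpi$, parts (a) and (b) of Lemma~\ref{lem:basic} bound $\Lambda$ of
the constant $\pi f-\tpi f$ by $C\Lambda_{\tpi}(f-\tpi f)$. Hence
$\Lambda_{\tpi}(f-\pi f)\le C\Delta_{\tpi}(\cF)$. We may therefore assume that
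$\pi f=0$ and $\Lambda_{\tpi}(f)<\infty$. By splitting time into residue classes
modulo $m$, it suffices to bound the sum of $f$ over the first $n$ steps of the
stationary $P^m$-chain.

Let $\xi$ be the sum of $f$ over a tour. It is centered, by (\ref{kac}). Among the
sums of $f$ over stretches of consecutive points of the tour, let $\xi^*$ be one of
largest norm. Lemmas~\ref{lem:rank} and~\ref{lem:visits} apply to the tour and to
any subsequence of it, and give
\[
\Lambda(\xi)+\Lambda(\xi^*)\le C\Lambda_{\tpi}(f).
\]
Define $\xi_0^*$ in the same way for the initial path. By (\ref{kac}),
$E\|\xi_0^*\|\le\pi(s)E[\tau\|\xi^*\|]$. This is finite by H\"older's inequality,
because $\tau=N(\Theta)$ has a moment of order greater than $2$ and $\|\xi^*\|$ has
all moments of order less than $2$. The norm of the sum over $n$ steps is at most
\[
\|\xi_0^*\|+\max_{j\le n}\Bigl\|\sum_{i\le j}\xi_i\Bigr\|+\max_{1\le j\le n}\|\xi_j^*\|.
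\]
By symmetrization and L\'evy's inequality, its mean is at most
$E\|\xi_0^*\|+4\sqrt n\Lambda_n(\xi)+\sqrt n\Lambda_n(\xi^*)$. This proves the
inequality.

For bounded real $f$, the CLT with variance $\Gamma(f,f)$ holds under (G) or (M),
by Ibragimov's theorems for summable $\rho$-mixing and $\alpha$-mixing coefficients
[see Jones (2004)]. The inequality gives
$\limsup_nE|\G_n^Pf|\le C\|f\|_{L^2(\tpi)}$. It follows that $\Gamma$ extends
continuously to $L^2(\tpi)$ and, by truncation, that the CLT holds there. So the
finite-dimensional distributions converge.

If $\cF$ is $\tpi$-Donsker, it is totally bounded for the standard deviation metric
of $\tpi$, and the class $\cF_\eta$ of differences of its elements at distance less
than $\eta$ satisfies $\Delta_{\tpi}(\cF_\eta)\to0$ as $\eta\to0$ [VW, Corollary
2.3.12]. Hence $\Delta_P(\cF_\eta)\to0$, and $\G_n^P$ is asymptotically
equicontinuous.
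\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}(ii)]
Assume that $\pi f=0$ and that the hypothesis of (\ref{lower}) holds. We treat the
reversible case first. Then $Q$ is also reversible with respect to $\pi$. Give the
$i$th edge of the $P^m$-chain the weight
\[
F_i=\tfrac12f(X_{mi})+f(X_{mi+1})+\dots+f(X_{mi+m-1})+\tfrac12f(X_{mi+m}).
\]
Given the $P^m$-chain the weights are independent, and the weight of an edge
$(x,y)$ has a law $L(x,y)$. By reversibility we may take $L(x,y)=L(y,x)$. We
construct the weighted chain started from $\mu$ by concatenating i.i.d.\ tours and
then drawing the weights. All paths below carry weights drawn in this way.

\emph{Step 1: stopping at the end of a tour.}
The sum $A_n=F_0+\dots+F_{n-1}$ is the average of two sums of $mn$ consecutive
values of $f$, and $\mu\le\pi/\pi(S)$. Therefore
\[
\limsup_n\Pr(\|A_n\|>t\sqrt{mn})\le\varepsilon_1:=2\varepsilon_0/\pi(S).
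\]
Let $T_J$ be the total length of the first $J$ tours, and let
$n=\lceil2J/\pi(s)\rceil$. Then $n-T_J\to\infty$ almost surely. The weights
$(F_{T_J+i})_{i\ge0}$ are independent of $T_J$ and have the law of $(F_i)_{i\ge0}$.
Writing $A_{T_J}=A_n-(A_n-A_{T_J})$, we obtain
\begin{equation}\label{stopped}
\limsup_J\Pr(\|A_{T_J}\|>Ct\sqrt J)\le2\varepsilon_1 .
\end{equation}

\emph{Step 2: a bound for one tour.}
Group the first $3J$ tours into triples. In each triple replace the middle tour by
an independent copy, and redraw the weights of its edges and of the two edges
linking it to its neighbors. This does not change the law of $A_{T_{3J}}$. The
difference between the old and new sums is $\sum_{j\le J}(\zeta_j-\zeta_j')$, where
$\zeta_j$ is the weight of the $j$th middle tour together with its two links. The
summands are i.i.d.\ and symmetric. Choose $\varepsilon_0$ so that
$4\varepsilon_1<1/24$. Then (\ref{stopped}) and Lemma~\ref{lem:basic}(c) give
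$\Lambda(\zeta-\zeta')\le Ct$.

The outer endpoints of the two links have law $\mu$ and are independent of the
weighted middle tour $\omega=(x_1,\dots,x_\tau)$. The coordinates of $\zeta$ are
integrable, by (\ref{kac}) and $\mu\otimes\mu\le C\Pi$. Since $L$ is symmetric,
$E[\zeta-\zeta'\mid\omega]$ has the form
\[
\Xi(\omega)=\chi(x_1)+(\text{sum of the edge weights of }\omega)+\chi(x_\tau).
\]
Here $\chi(x)$ is the mean weight of an edge joining $x$ to a point drawn from
$\mu$, minus $E\zeta'/2$. By Lemma~\ref{lem:basic}(a), $\Lambda(\Xi)\le Ct$.

\emph{Step 3: descending paths.}
For $x\in A$ let $e_A(x)$ be the $\K_x$-probability of never returning to $A$.
Decomposing a tour at its last visit to $A$ gives
\[
\frac{\pi(1_Ae_A)}{\pi(s)}=\Pr(N(A)\ge1)\ge\frac{(EN(A))^2}{EN(A)^2}.
\]
By (\ref{kac}) and Lemma~\ref{lem:visits}, $\pi(1_Ae_A)\ge2c\,\pi(A)$ for some
$c>0$ not depending on $A$. Thus $\pi(A\cap\{e_A\ge c\})\ge c\,\pi(A)$.

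Put $H_0=\Theta$ and $H_{j+1}=H_j\cap\{e_{H_j}<c\}$, so that $\pi(H_j)\le(1-c)^j$.
Say that the points of $H_j\setminus H_{j+1}$ have \emph{height} $j$. Call a path
\emph{descending} if all its later points are strictly lower than its first point.
By construction, a path with law $\K_x$ is descending with probability at least
$c$, for $\pi$-almost every $x$.

\emph{Step 4: isolating an edge.}
Let $(x,y)\sim\Pi$ and $F\sim L(x,y)$. Given these, draw independent paths
$\alpha_1,\alpha_2$ from $\K_x$ and $\alpha_3,\alpha_4$ from $\K_y$, each
conditioned to be descending. Form $\omega_{12}$ by running $\alpha_1$ backward to
$x$ and continuing along $\alpha_2$. Form $\omega_{34}$ likewise at $y$. Form
$\omega_{13}$ by running $\alpha_1$ backward, crossing the edge $(x,y)$ with weight
$F$, and continuing along $\alpha_3$. Form $\omega_{24}$ likewise from $\alpha_2$
and $\alpha_4$. The contributions of the four paths cancel in the identity
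\begin{equation}\label{four}
2F=\Xi(\omega_{13})+\Xi(\omega_{24})-\Xi(\omega_{12})-\Xi(\omega_{34}).
\end{equation}

We claim that the laws of these four paths are dominated by a multiple of the law
of a tour. Reversibility of $Q$ gives
\[
\mu(dx_1)Q(x_1,dx_2)\cdots Q(x_{i-1},dx_i)
=\frac{\pi(dx_i)}{\pi(s)}\,Q(x_i,dx_{i-1})\cdots Q(x_2,dx_1)\,s(x_1).
\]
Hence the law of a tour, summed over all choices of a marked point, is
$\pi(s)^{-1}\pi(dx)\,\K_x\otimes\K_x$, where the two factors describe the two sides
read outward from the mark. Summed over a marked edge, it is
$\pi(s)^{-1}\pi(dx)Q(x,dy)\,\K_x\otimes\K_y$.

A tour has at most one point from which both sides are descending, since such a
point is its unique highest point. It has at most two edges from whose ends both
sides are descending, since such an edge contains its first highest point.
Conditioning on two paths being descending costs a factor of at most $c^{-2}$, and
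$P^m\le2Q$. So the laws of $\omega_{12}$ and $\omega_{34}$ are at most $c^{-2}$
times the law of a tour, and those of $\omega_{13}$ and $\omega_{24}$ are at most
$4c^{-2}$ times it. Now (\ref{four}) and Lemma~\ref{lem:basic}(b) give
$\Lambda(F)\le Ct$.

\emph{Step 5: isolating a point.}
Take $m$ even, and apply Steps 1--4 to both $m$ and $m+1$. For the stationary chain
the two weights $F_0$ differ by $\frac12(f(X_m)+f(X_{m+1}))$, so
$\Lambda(f(X_0)+f(X_1))\le Ct$. Put $\nabla f(x,y)=f(x)-f(y)$. Since
\[
f(X_0)-f(X_m)=\sum_{i<m}(-1)^i\bigl(f(X_i)+f(X_{i+1})\bigr),
\]
we have $\Lambda_\Pi(\nabla f)\le Ct$.

Let $x^*$ be the first highest point of a tour. Then $f(x^*)-f(x_\tau)$ is the sum
of $\nabla f$ over the edges after $x^*$. Lemma~\ref{lem:rank}, with the bound on
$N_2$ in Lemma~\ref{lem:visits}, gives $\Lambda(f(x^*)-f(x_\tau))\le Ct$. Since
$x_\tau\sim\mu$ and $\mu\otimes\mu\le C\Pi$, Lemma~\ref{lem:basic} gives
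$\Lambda(f(x_\tau)-\mu f)\le Ct$. Therefore $\Lambda(f(x^*)-\mu f)\le Ct$.

The highest point of $\omega_{12}$ is $x$, which has law $\pi$. So $\pi$ is at most
$c^{-2}$ times the law of $x^*$, and $\Lambda_\pi(f-\mu f)\le Ct$. Subtracting the
mean and using Lemma~\ref{lem:basic}(a), we obtain $\Lambda_\pi(f)\le Ct$. This is
(\ref{lower}).

If instead $P\ge\delta\pi$, take $m=1$, $\mu=\pi$ and $s\equiv\delta/2$, and apply
Step 1 to $A_n=\sum_{i<n}f(X_i)$. Now $A_{T_J}$ is a sum of $J$ i.i.d.\ centered
tour sums $\xi_j$. Subtracting an independent copy and using parts (c) and (a) of
Lemma~\ref{lem:basic} gives $\Lambda(\xi)\le Ct$. With probability $\delta/2$ a
tour is a single point with law $\pi$, so part (b) gives $\Lambda_\pi(f)\le Ct$.

Markov's inequality and (\ref{lower}) give $\Delta_\pi(\cF)\le C\Delta_P(\cF)$.
Finally, let $\G_n^P$ be asymptotically tight. By (\ref{lower}),
$\Delta_\pi(\cF)<\infty$, so $\cF\subset L^2(\pi)$ by the converse of the classical
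CLT. For each $t>0$ there is a finite partition of $\cF$ such that the class of
differences within cells satisfies the hypothesis of (\ref{lower}) [VW, Theorem
1.5.6]. That class has $\Delta_\pi\le Ct$. By the same partition criterion
$\G_n^\pi$ is asymptotically tight, and $\cF$ is $\pi$-Donsker.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bf}]
Along the sequences in (S3), $Y_{h^{(i)}}\to Y_h$ pointwise and, by Scheff\'e's
lemma, in $L^1(\bpi)$. Our processes therefore lie in a closed subspace of
$\ell^\infty(\cH)$ on which restriction to $\cH_0$ is an isometry. So we may take
$\cH$ countable.

Put $\Hn=\sqrt n(\Pn-\bpi)$. By (S2), deleting the first $j$ terms of each chain
changes $\Hn$ by $o_p(1)$, uniformly over each class considered below. For large
$j$ the law of the remaining terms is arbitrarily close in total variation to the
stationary law. So statements about $\Hn$ may be checked for stationary chains.

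For later use we work with $V_h=fY_h$, where $f$ is fixed and
$\sup_h\bpi|V_h|<\infty$; the present theorem is the case $f\equiv1$. Let
$D_n=\sqrt n(\hat d-d)$. We have $\hat Y_h=r_nY_h$ where, uniformly in $\theta$,
\begin{equation}\label{rn}
r_n=\Bigl(\sum_{s=1}^k\varphi_s\frac{d_s}{\hat d_s}\Bigr)^{-1}
=1+n^{-1/2}\sum_{j=2}^k\varphi_j\frac{D_{n,j}}{d_j}+O_p(n^{-1}).
\end{equation}
The uniformity holds because the $\varphi_s$ are nonnegative with sum $1$. Put
$\Bn(h)=\sqrt n\,(\Pn(r_nV_h)-\bpi V_h)$.

Suppose that
\begin{equation}\label{finite}
\Delta_{\tpi_l}(\{V_h\})<\infty\qquad\text{for each }l .
\end{equation}
Then $\Lambda_{\tpi_l}(V-\pi_lV)<\infty$, as at the start of the proof of
Theorem~\ref{thm:comp}(i), and $\pi_lV_h$ is bounded. So
$\Lambda_{\tpi_l}(V)<\infty$. Lemma~\ref{lem:basic}(a) and
Theorem~\ref{thm:comp}(i) now give
\begin{equation}\label{bounded}
\sup_h|\Hn(bV_h)|=O_p(1)\qquad\text{for every bounded function }b .
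\end{equation}
Apply this with $b=\varphi_j$ and with $b=\operatorname{sign}f$, and use
(\ref{rn}). We get, uniformly in $h$,
\begin{equation}\label{expansion}
\Bn(h)=\Hn(V_h)+\sum_{j=2}^k\frac{\bpi(\varphi_jV_h)}{d_j}D_{n,j}+O_p(n^{-1/2}).
\end{equation}
A Donsker class satisfies (\ref{finite}) [VW, Lemma 2.3.11]. By
Theorem~\ref{thm:comp}(i) and the independence of the chains and stages,
$(\Hn,D_n)\Rightarrow(\G,\sqrt qD)$. Part (i) follows.

Now assume (R). We claim that there are $C$ and $\varepsilon_0>0$ such that, for
every countable class $\mathcal V\subset L^1(\bpi)$ with a finite envelope,
\begin{equation}\label{pooled}
\limsup_n\Pr(\|\Hn\|_{\mathcal V}>t)\le\varepsilon_0
\quad\text{implies}\quad\max_l\Delta_{\pi_l}(\mathcal V)\le Ct .
\end{equation}
To see this, replace the $l$th chain by an independent copy and subtract the two
versions of $\Hn$. The result is $a_l\sqrt{n/n_l}$ times the empirical process of
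the pair of chains, indexed by the functions $V(x)-V(x')$. The pair is Harris
ergodic and satisfies (R), and $n_l$ takes every large integer value. So
Theorem~\ref{thm:comp}(ii) gives $\Lambda(V(X)-V(X'))\le Ct$ for independent
$X,X'\sim\pi_l$. Conditioning on $X$ proves (\ref{pooled}).

Suppose that $\Bn$ is asymptotically tight and that $\sup_h\Pn|V_h|=O_p(1)$. When
$f\equiv1$ the second condition follows from the first, by (\ref{rn}) and (S2).
Then (\ref{rn}) gives $\sup_h|\Hn(V_h)|=O_p(1)$, and (\ref{pooled}) gives
(\ref{finite}). Hence (\ref{expansion}) holds, and $\Hn(V_h)$ is asymptotically
tight. The partition argument at the end of the preceding proof, with
(\ref{pooled}) in place of (\ref{lower}), shows that $\{V_h\}$ is $\pi_l$-Donsker
for each $l$.

Thus (b) implies (c). Part (i) shows that (c) implies (a), and (a) implies (b).
Since i.i.d.\ sampling satisfies (R), (c) is also equivalent to (d).
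\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cv}]
Take $f\equiv1$ above. The functions $Y_{h_j}$ are bounded, so (\ref{expansion})
holds at the skeleton points. For $j\ge2$,
\begin{equation}\label{zhat}
\begin{split}
\sqrt n\,\Pn\hat Z^{(j)}&=\frac{\Bn(h_j)-D_{n,j}}{\hat d_j}-\Bn(h_1)\\
&=\Hn(Z^{(j)})+\Bigl(\frac{c(h_j)-e_j}{d_j}-c(h_1)\Bigr)'D_n+o_p(1).
\end{split}
\end{equation}
Also $\hat Z=Z+O_p(n^{-1/2})$ uniformly, so $\Pn(\hat Z\hat Z')\to\mathbf R$ in
probability. Because $\hat Y_h\ge0$, it follows that
$|\hat\beta(h)|\le O_p(1)\,\Pn\hat Y_h$, and hence that
\begin{equation}\label{ratio}
\hat B_{\rm reg}(h)=\bigl(1+O_p(n^{-1/2})\bigr)\Pn Y_h
\end{equation}
uniformly in $h$.

If (\ref{finite}) holds, then (\ref{bounded}) shows that $\hat\beta(h)$ converges
in probability, uniformly in $h$, to the bounded function $\beta(h)$. Therefore,
uniformly in $h$,
\begin{equation}\label{regexp}
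\sqrt n\bigl(\hat B_{\rm reg}(h)-B(h,h_1)\bigr)
=\Bn(h)-\sum_{j=2}^k\beta_j(h)\sqrt n\,\Pn\hat Z^{(j)}+o_p(1).
\end{equation}
Together with (\ref{expansion}) and (\ref{zhat}), this gives the stated limit.

For the converse, asymptotic tightness and (\ref{ratio}) give
$\sup_h|\Hn(Y_h)|=O_p(1)$. So (\ref{finite}) holds, by (\ref{pooled}). Then
(\ref{regexp}) shows that $\Bn$ is asymptotically tight, and
Theorem~\ref{thm:bf}(ii) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pe}]
The proof of Theorem~\ref{thm:bf} applies with $\bar Y_h$ in place of $Y_h$. The
integrable envelope justifies the reduction to countable $\cH$, and it gives
$\sup_h\bpi|f\bar Y_h|<\infty$ and $\sup_h\Pn|f\bar Y_h|=O_p(1)$. Let $\Bn^{[f]}$
and $\Bn^{[1]}$ be the processes $\Bn$ for the classes $\{f\bar Y_h\}$ and
$\{\bar Y_h\}$. Then
\[
\sqrt n\bigl(\hat I^{[f]}(h,\hat d)-I^{[f]}(h)\bigr)
=\frac{\Bn^{[f]}(h)-I^{[f]}(h)\Bn^{[1]}(h)}{1+n^{-1/2}\Bn^{[1]}(h)}.
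\]
Here $\Bn^{[1]}$ is asymptotically tight and $I^{[f]}$ is bounded. Applying
(\ref{expansion}) to both classes gives the limit. Conversely, if the left-hand
side is asymptotically tight then so is $\Bn^{[f]}$, and the last part of the proof
of Theorem~\ref{thm:bf} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Fix a model $\gamma$ with $j=|\gamma|\ge1$. Put
$z=(X_\gamma'X_\gamma)^{1/2}\beta_\gamma/\sigma$ and $T=|z|^2$. Let $y_c$ be the
centered response and let $O=X_\gamma(X_\gamma'X_\gamma)^{-1/2}$. Integrating out
$\beta_0$ and $\sigma$ leaves a likelihood for $z$ proportional to
\[
\ell(z)=\int_0^\infty v^{M-2}\exp(-|vy_c-Oz|^2/2)\,dv .
\]
This function is positive and continuous. For $t<1-R^2$ the quadratic form
$|vy_c-Oz|^2-t|z|^2$ is positive definite, so $\ell(z)\le C_te^{-tT/2}$. It follows
that $m_h$ is bounded and continuous. On the model $\gamma$,
\[
Y_h=w^j(1-w)^{K-j}g^{-j/2}e^{-T/(2g)}\psi,\qquad\psi\asymp e^{T/(2g^*)},
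\]
where $\psi$ does not depend on $h$. We put $\psi=0$ off $\gamma$. Assumptions (S2)
and (S3) hold. Since $1/g^*<1-R^2$, we have $\psi\in L^2(\pi_l)$ for each $l$.
Since $z$ has a positive continuous density at $0$,
\begin{equation}\label{scale}
\pi_l(e^{-T/g}\psi^2)\asymp g^{j/2}\qquad(0<g\le1).
\end{equation}

By Theorem~\ref{thm:bf} we must decide when $\{Y_h\}$ is $\pi_l$-Donsker. This is
so if and only if its restriction to every model is Donsker [VW, Examples 2.10.7
and 2.10.10]. The empty model is trivial. Each other restriction is a VC-subgraph
class, since it consists of exponentials of a two-dimensional space multiplied by a
fixed function. Such a class is Donsker if it is pre-Gaussian and its envelope $F$
satisfies $x^2\pi_l(F>x)\to0$ [Alexander (1987); VW, Theorem 2.6.8].

Assume (\ref{series}), so that $\rho_i\to0$. Let $\cF_0$ be the part of the
restricted class with $g>1$, and $\cF_i$ the part with $2^{-i}<g\le2^{-i+1}$. These
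have envelopes
\[
F_0=\psi,\qquad
F_i=\rho_i^j2^{ij/4}e^{-2^{i-2}T}\psi\le C\rho_i^jT^{-j/4}\psi,
\]
and $\|F_i\|_2\le C\rho_i$ by (\ref{scale}). Each $F_i$ is in $L^2(\pi_l)$, and
$x^2\pi_l(T^{-j/4}\psi>x)$ is bounded. Since $\rho_i\to0$, the envelope condition
follows.

By Dudley's entropy bound, the isonormal Gaussian process on $L^2(\pi_l)$ is tight
on each $\cF_i$, and its supremum there has mean at most $C\rho_i$. By Gaussian
concentration, this supremum exceeds $C\rho_i+\varepsilon$ with probability at most
$\exp(-\varepsilon^2/(C\rho_i^2))$. So the suprema tend to $0$ almost surely, by
(\ref{series}). The class is thus pre-Gaussian, and hence Donsker.

Conversely, suppose that the class is Donsker. On the full model $Y_h$ has $L^2$
norm of order $(wg^{-1/4})^K$ for $g\le1$. So the $\rho_i$ are bounded, and $w\to0$
as $g\to0$ in $\cH$. Now take a model with $j=1$. For large $i$ with $\rho_i>0$,
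choose $f_i\in\cF_i$ with $\|f_i\|_2\asymp\rho_i$. By (\ref{scale}), the cosine of
the angle between $f_i$ and $f_{i'}$ is at most $C2^{-|i-i'|/4}$. Hence
$\|f_i-f_{i'}\|_2\ge\max(\rho_i,\rho_{i'})/C$ once $|i-i'|$ exceeds a constant.

By Sudakov's theorem [Ledoux and Talagrand (1991), Corollary 3.19], a Donsker class
with bounded means can be covered by $\exp(o(t^{-2}))$ balls of $L^2$ radius $t$ as
$t\to0$. Therefore $\#\{i:\rho_i>t\}\le\exp(o(t^{-2}))$. Grouping the terms of
(\ref{series}) by the integer part of $\rho_i^{-2}$ shows that the series
converges.
\end{proof}

\end{document}
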